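\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Poly}{Poly}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Growth Diagrams and Affine Deligne--Lusztig Varieties]{Growth Diagrams and Components of Minuscule Affine Deligne--Lusztig Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point of a minuscule affine Deligne--Lusztig variety is an infinite polygon $(g_i)$ in the affine Grassmannian that is shifted along itself by a twisted Frobenius $b\sigma$. The distances $\gamma_{i,j}=d(g_i,g_j)$ are the Hodge polygons of the iterates of Frobenius.

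We show that the generic distances determine a top-dimensional component up to the action of $J_b$. This holds for every unramified group and every $b$, in equal or mixed characteristic. More precisely, the formula $w_i=\inf_j(\gamma_{i,j}-\gamma_{i+1,j})$ is a bijection from orbits of components to crystal elements of the weight predicted by Chen and Zhu.

Away from a few small residue fields, the generic distances form a growth diagram exactly when $b$ is unramified, and every periodic growth diagram comes from a unique orbit of components. For $GL_m$ we compute the generic distances for all $b$ by a formula of Greene type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Main Definition}
Let $F$ be a nonarchimedean local field with uniformizer $t$ and residue field $\mathbb F_q$. Let $G$ be a connected reductive group over $\cO_F$, with a maximal torus and Borel subgroup $T\subset B$. Write $\Lambda$ for the coweight lattice, $W$ for the Weyl group and $\rho$ for half the sum of the positive roots. The Frobenius $\sigma$ acts on $\Lambda$ with finite order, and $x^\diamond$ denotes the average of the $\sigma$-orbit of $x\in\Lambda_{\mathbb R}$. The dominant element of $Wx$ is $\dom(x)$. We write $x\leq y$ when $y-x$ is a nonnegative combination of simple coroots. A coweight is \emph{minuscule} if it pairs with every root to $0$ or $\pm1$.

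Throughout, $\vec\lambda=(\lambda^1,\ldots,\lambda^n)$ is a sequence of dominant minuscule coweights, extended to all integer indices by $\lambda^{i+n}=\sigma\lambda^i$.

\begin{Def}\label{def:diagram}
A \emph{periodic diagram of type $\vec\lambda$} is an array of dominant coweights $\gamma_{i,j}$, indexed by the pairs of integers $i\leq j$, with
\[
\gamma_{i,i}=0,\qquad \gamma_{i+n,j+n}=\sigma\gamma_{i,j},\qquad
\gamma_{i,j}-\gamma_{i+1,j}\in W\lambda^i,\qquad \gamma_{i,j+1}-\gamma_{i,j}\in W\lambda^j .
\]
It is a \emph{periodic growth diagram} if for all $i<j$ it satisfies the local condition
\begin{equation}\label{local}
\gamma_{i+1,j+1}=\dom(\gamma_{i+1,j}+\gamma_{i,j+1}-\gamma_{i,j}).
\end{equation}
A \emph{word of type $\vec\lambda$} is a sequence $w=(w_i)_{i\in\mathbb Z}$ with $w_i\in W\lambda^i$ and $w_{i+n}=\sigma w_i$. Its \emph{weight} is the class of $|w|=w_1+\cdots+w_n$ in $\Lambda_\sigma=\Lambda/(1-\sigma)\Lambda$.
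\end{Def}

Condition \eqref{local} is van Leeuwen's local move \cite{vL}. Akhmejanov \cite{Akh} showed that it governs the distances between the vertices of a generic closed minuscule polygon in the affine Grassmannian of $GL_m$, and that these distances index the components of the polygon space. See also Fontaine and Kamnitzer \cite{FK}. This paper treats polygons that close up only after a twist by Frobenius.

Any set of elements of $W\lambda^i$ has an infimum for the order $\leq$, found by minimizing the coefficient of each simple coroot separately. To a periodic diagram we attach the sequence
\begin{equation}\label{word}
w_i(\gamma)=\inf_{j>i}\,(\gamma_{i,j}-\gamma_{i+1,j}).
\end{equation}

\subsection{Twisted Polygon Spaces}
Let $\breve F$ be the completed maximal unramified extension of $F$, and let $Gr$ be the affine Grassmannian of $G$ with its coweight-valued distance $d$. For $b\in G(\breve F)$ set
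\[
\Poly_b(\vec\lambda)=\{(g_i)_{i\in\mathbb Z}\mid g_i\in Gr,\ d(g_i,g_{i+1})=\lambda^i,\ g_{i+n}=b\sigma(g_i)\}.
\]
For $n=1$ this is the affine Deligne--Lusztig variety $X_{\lambda^1}(b)$. These varieties include the perfected special fibers of the Rapoport--Zink spaces of hyperspecial level. For instance, if $G=GL_m$ over $\mathbb Q_p$ and $g_1$ is a Dieudonn\'e module, then $d(g_1,g_{1+r})$ is the Hodge polygon of the $r$th power of its Frobenius.

The group $J_b=\{h\mid h^{-1}b\sigma(h)=b\}$ acts on $\Poly_b(\vec\lambda)$ and preserves distances. The $\sigma$-conjugacy class of $b$ is determined by its Newton point $\nu_b$, which is dominant and $\sigma$-invariant, together with its Kottwitz point $\kappa(b)\in\pi_1(G)_\sigma$ \cite{Kot}. Following Hamacher and Viehmann \cite{HV}, let $\lambda_b\in\Lambda_\sigma$ be the unique lift of $\kappa(b)$ such that
\begin{equation}\label{floor}
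0\leq\pair{\omega}{\nu_b-\lambda_b^\diamond}<1
\end{equation}
whenever $\omega$ is the sum of a $\sigma$-orbit of fundamental weights. Put
\[
d_b=\pair{\rho}{\lambda^1+\cdots+\lambda^n+\lambda_b^\diamond}-\pair{2\rho}{\nu_b}.
\]
A \emph{top component} is an irreducible component of dimension $d_b$. This number is the dimension of $\Poly_b(\vec\lambda)$ whenever that space is nonempty, and for $n=1$ every component is a top component. See \cite{Nie} for these two facts, which we do not use. The \emph{generic diagram} of a component is the array $\gamma_{i,j}=d(g_i,g_j)$ at its generic point.

\begin{ThmA}
Let $b\in G(\breve F)$ be arbitrary. If $\gamma$ is the generic diagram of a top component of $\Poly_b(\vec\lambda)$, then $w(\gamma)$ is a word of weight $\lambda_b$. This defines a bijection from the $J_b$-orbits of top components to the words of type $\vec\lambda$ and weight $\lambda_b$. In particular, two top components lie in the same $J_b$-orbit if and only if they have the same generic diagram.
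\end{ThmA}

The average increments of the Hodge polygons of the iterates give the Newton point, by Katz's slope estimate \cite{Kat}. Theorem A says that their smallest increments give the component.

For an example take $G=GL_2$, $n=3$, $\lambda^i=(1,0)$ and $\nu_b=(\frac32,\frac32)$. Then $\lambda_b=(1,2)$, $d_b=1$, and $b\sigma$ flips an edge of the Bruhat--Tits tree. On one component $g_2$ and $g_3$ lie over the ends of that edge and $g_1$ is any neighbor of $g_2$. Figure \ref{fig} shows its generic diagram. Subtracting consecutive rows and taking minima gives the word $(1,0),(0,1),(0,1)$. The other two orbits give the rotations of this word.

\begin{figure}[h]
\[
\begin{array}{c|ccccccccc}
i\backslash j&1&2&3&4&5&6&7&8&9\\ \hline
1&0&1&2&3&2&1&2&1&2\\
2& &0&1&2&1&0&1&0&1\\
3& & &0&1&0&1&2&1&0\\
4& & & &0&1&2&3&2&1
\end{array}
\]
\caption{A generic diagram for $GL_2$. A coweight $(a,a')$ is recorded as $a-a'$.\label{fig}}
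\end{figure}

The proof has three steps. First we produce a component from each word of weight $\lambda_b$, using periodic real solutions of the recursion $x_i=\dom(x_{i+1}+w_i)$. The solutions are the fixed points of a nonexpansive map, so they form a connected set and all give the same orbit. Next, the vanishing of the differential of Frobenius shows that every increment $\gamma_{i,j}-\gamma_{i+1,j}$ is at least $w_i$. Finally, by \eqref{floor} each coordinate of the excess averages less than $1$ per period. Since it is a nonnegative integer, it is sometimes $0$.

\subsection{The Local Condition and Greene's Theorem}
The diagram in Figure \ref{fig} violates \eqref{local} at $(i,j)=(2,8)$. Our second result says when this happens. Call $b$ \emph{unramified} if it is $\sigma$-conjugate to $t^\eta$ for some $\eta\in\Lambda$. Let $e$ be the largest coefficient of a simple coroot in a coroot, taken over the simple factors on which some $\lambda^i$ is noncentral. Thus $e=1$ in type $A$, $e=2$ in types $B,C,D$, $e=3$ in type $E_6$ and $e=4$ in type $E_7$.

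\begin{ThmB}
Suppose $q>e$. Taking generic diagrams gives a bijection
\[
\bigsqcup_{[b]\ \mathrm{unramified}} J_b\backslash\{\text{top components of }\Poly_b(\vec\lambda)\}
\longrightarrow\{\text{periodic growth diagrams of type }\vec\lambda\}.
\]
If $b$ is not unramified then, for any $q$, the distances at every point of $\Poly_b(\vec\lambda)$ violate the local condition.
\end{ThmB}

The hypothesis on $q$ is empty in type $A$, and it holds for all classical groups in odd residue characteristic. We do not know whether it can be dropped.

For $GL_m$ we go further and compute the generic diagram for every $b$. Theorem \ref{thm:greene} expresses the partial sums of $\gamma_{i,j}$ as minimum weights of families of disjoint paths, in the manner of Greene's theorem. In particular the answer does not depend on $F$.

\subsection{Relation to Crystals and Earlier Work}
Words are the elements of the crystal of $V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^n}$ for the dual group. Chen and Zhu conjectured that orbits of top components correspond to crystal elements of weight $\lambda_b$. After cases treated by Xiao--Zhu \cite{XZ} and Hamacher--Viehmann \cite{HV}, the conjecture was proved by Zhou--Zhu \cite{ZZ} and Nie \cite{Nie}, with no minuscule hypothesis. Sadhukhan \cite{Sad} extends the count to the affine flag variety. So the number of orbits in Theorem A is known, although our proof does not use it.

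What is new is that the orbit can be read from distances alone. Nie's bijection is defined through an auxiliary parabolic subgroup and Iwahori subgroup adapted to $b$. The $J$-stratification of Chen and Viehmann \cite{CV} uses the distances to all $J_b$-translates of a base point. Formula \eqref{word} involves only the polygon itself, and it visibly turns the partial Frobenius $(g_i)\mapsto(g_{i+1})$ into rotation of words. We have not compared our bijection with Nie's. For $GL_2$, the role of the diagrams in Theorem B is played by the periodic semi-meanders of Tian and Xiao \cite{TX}.

Several tools in the proof are borrowed. The strata of \S\ref{sec:strata} and the Lang map argument of \S\ref{sec:lang} adapt the method of G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR1,GHKR2}, which also underlies \cite{HV,Nie,MST}. Fixed points of nonexpansive maps were used to build closed polygons by Kapovich, Leeb and Millson \cite{KLM}. Lemma \ref{lem:insep} is a variant of the transversality argument of Deligne and Lusztig \cite{DL}.

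\section{Twisted Polygons in the Affine Grassmannian}
We fix notation in \S\ref{sec:background} and solve the real recursion in \S\ref{sec:columns}. In \S\ref{sec:strata} its solutions are used to list the top components. Theorem A is proved in \S\ref{sec:main}.

\subsection{The Affine Grassmannian and the Building}\label{sec:background}
Varieties are perfect schemes over $\Fb$, as in \cite{Zhu}. We take their points in an algebraically closed field $\Omega$ of infinite transcendence degree over $\Fb$, so that generic points are available. Let $\cO$ be the complete discrete valuation ring over $\cO_F$ with uniformizer $t$ and residue field $\Omega$, and let $L$ be its fraction field. Passing from $\breve F$ to $L$ changes neither the set of $\sigma$-conjugacy classes nor the groups $J_b$ \cite{RR}.

Put $K=G(\cO)$ and $Gr=G(L)/K$, with base point $o$. An element of $Kt^\gamma K$, with $\gamma$ dominant, has \emph{type} $\gamma$, and $d(gK,hK)$ is the type of $g^{-1}h$. Distances can only decrease under specialization. We regard $Gr$ as a set of vertices of the extended Bruhat--Tits building. The standard apartment is $\Lambda_{\mathbb R}$, the element $t^\eta$ acts on it as translation by $\eta$, and the root subgroup $x_\alpha(t^m\cO)$ fixes $y$ if and only if $m\geq\pair{\alpha}{y}$. The distance extends to the building by $d(y,y')=\dom(y'-y)$, and it is Lipschitz in both arguments.

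Let $\lambda$ be dominant minuscule. The set $\{g\mid d(g,o)=\lambda\}$ is a partial flag variety, on which $K$ acts through $G(\Omega)$. For $w\in W\lambda$ put
\[
u_w(z)=\prod_{\alpha>0,\ \pair{\alpha}{w}=1}x_{-\alpha}(z_\alpha),\qquad C_w=\{u_w(z)t^{-w}K\mid z_\alpha\in\cO\}.
\]
The $C_w$ are the orbits of the opposite Borel subgroup $B^-$. The cell $C_w$ is an affine space of dimension $\pair{\rho}{\lambda+w}$ with coordinates $z_\alpha\bmod t$, and $C_w\subset\overline{C_s}$ implies $w\leq s$.

\begin{Lem}\label{lem:neighbors}
Let $\gamma\in\Lambda$ be dominant. For $g\in C_w$ we have $d(g,t^\gamma K)=\dom(\gamma+w)\in\gamma+W\lambda$. If $s\in W\lambda$ and $\gamma+s$ is dominant, then $C_s$ is open and dense in $\{g\mid d(g,o)=\lambda,\ d(g,t^\gamma K)=\gamma+s\}$.
\end{Lem}
\begin{proof}
The group $B^-(\cO)$ fixes $t^\gamma K$, which gives the formula. Since $w$ is minuscule, $\dom(\gamma+w)=\gamma+s$, where $s$ is the highest conjugate of $w$ under the stabilizer $W_\gamma$. So the set in question is the union of the $C_w$ for $w\in W_\gamma s$. This is one orbit of a parabolic subgroup, and $C_s$ is its open cell.
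\end{proof}

By this lemma and the symmetry $d(h,g)=\dom(-d(g,h))$, the distances at any point of $\Poly_b(\vec\lambda)$ form a periodic diagram.

Every $\sigma$-conjugacy class meets the normalizer of $T$ \cite{He}. So we may take $b=ct^\eta$ with $c\in W$, where elements of $W$ are lifted to $G(\cO_{\breve F})$. Then $b\sigma$ is an isometry of $\Lambda_{\mathbb R}$ whose linear part has finite order, and there are vectors $p,\nu$ with
\begin{equation}\label{axis}
b\sigma(p+\tau\nu)=p+(\tau+1)\nu\qquad(\tau\in\mathbb R).
\end{equation}
After $\sigma$-conjugating by $W$ we may assume that $\nu$ is dominant. Then $\nu=\nu_b$ and $c\in W_\nu$. For any polygon in $\Poly_b(\vec\lambda)$ and fixed $j$, the vertex $g_{j-Nn}$ stays at bounded distance from $p-N\nu$. Hence
\begin{equation}\label{slope}
d(g_{j-Nn},g_j)=N\nu_b+O(1)\qquad(N\to\infty).
\end{equation}

\subsection{Real Columns}\label{sec:columns}
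Let $\nu$ be dominant and $\sigma$-invariant. Call $x\in\Lambda_{\mathbb R}$ \emph{$\nu$-dominant} if $\pair{\alpha}{x}\geq0$ for all positive roots $\alpha$ vanishing on $\nu$. Let $\dom_\nu(x)$ be the $\nu$-dominant element of $W_\nu x$. For large $\tau$ we have $\dom(x+\tau\nu)=\dom_\nu(x)+\tau\nu$.

\begin{Def}
A \emph{column of slope $\nu$} for a word $w$ is a sequence $x_i\in\Lambda_{\mathbb R}$ with
\[
x_i=\dom_\nu(x_{i+1}+w_i),\qquad x_{i+n}=\sigma x_i-\nu .
\]
\end{Def}

It should be thought of as an extra column of the diagram, recording the distances to a remote point of the line \eqref{axis}. Fix an inner product on $\Lambda_{\mathbb R}$ invariant under $W$ and $\sigma$. We use the following result.

\begin{Thm}[Kohlberg \cite{Koh}]\label{thm:kohlberg}
Let $f$ be a nonexpansive map from a finite-dimensional normed space to itself that is piecewise affine, with finitely many pieces. Then there are vectors $y,\nu$ such that $f(y+\tau\nu)=y+(\tau+1)\nu$ for all $\tau\geq0$.
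\end{Thm}

\begin{Lem}\label{lem:columns}
Let $w$ be a word.
\begin{enumerate}
\item If $w$ has a column of slope $\nu$, then $|w|^\diamond\leq\nu$, and $\nu$ is the dominant vector closest to $|w|^\diamond$. If $|w|^\diamond$ is dominant, then $x_i=x_{i+1}+w_i$ for all $i$.
\item The set of columns for $w$ is nonempty and connected.
\item If $w$ has weight $\lambda_b$, then its columns have slope $\nu_b$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Each $x_i-x_{i+1}-w_i$ is a nonnegative combination of simple coroots orthogonal to $\nu$. Summing over a period and averaging over $\sigma$ shows that the same holds for $\nu-|w|^\diamond$. This property characterizes the closest dominant vector. If $\nu=|w|^\diamond$, then every summand vanishes.

(2) The map $\dom$ is nonexpansive and piecewise linear, so Theorem \ref{thm:kohlberg} applies to
\[
f(y)=\dom\bigl(w_1+\dom(w_2+\cdots+\dom(w_n+\sigma y)\cdots)\bigr).
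\]
Dividing its conclusion by $\tau$ and letting $\tau\to\infty$ gives $\dom(\sigma\nu)=\nu$. So $\nu$ is dominant and $\sigma$-invariant. Define $f_\nu$ like $f$, with $\dom_\nu$ in place of $\dom$. Taking $\tau$ large gives $f_\nu(y)=y+\nu$. Now $x\mapsto x_1$ is a homeomorphism from the columns of slope $\nu$ to the fixed points of $y\mapsto f_\nu(y)-\nu$. The fixed set of a nonexpansive map of Euclidean space is convex. By (1) there are no columns of any other slope.

(3) Write $b=ct^\eta$ as in \eqref{axis}. Since $c\in W_{\nu_b}$, the vector $\nu_b-\eta^\diamond$ is a combination of simple coroots orthogonal to $\nu_b$. If $\omega$ belongs to an orbit of simple roots not vanishing on $\nu_b$, then $\pair{\omega}{\nu_b-\lambda_b^\diamond}=\pair{\omega}{\eta-\lambda_b}$. This is an integer, so it is $0$ by \eqref{floor}. Thus $\nu_b-\lambda_b^\diamond$ has the property used in (1).
\end{proof}

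\subsection{From Words to Components}\label{sec:strata}
Say that a polygon in $\Poly_b(\vec\lambda)$ has \emph{transitions} $A_i$ if there are $h_i\in G(L)$ with
\[
g_i=h_iK,\qquad h_{i+n}=b\sigma(h_i),\qquad A_i=h_i^{-1}h_{i+1}.
\]
Then $A_{i+n}=\sigma A_i$, and $d(g_i,g_j)$ is the type of $A_i\cdots A_{j-1}$.

Fix $\nu$, and let $[y]$ denote the germ at $\tau=+\infty$ of the parametrized ray $y+\tau\nu$. For $\nu$-dominant $y$, let $K(y)$ be the stabilizer of $[y]$ in $K$. By Bruhat--Tits theory, $K(y)$ is generated by $B^-(\cO)$ and the groups $x_\alpha(t^m\cO)$ with $\alpha>0$, $\pair{\alpha}{\nu}=0$ and $m\geq\pair{\alpha}{y}$.

Given a column $x$ of slope $\nu$ for $w$, choose $c_i\in W_\nu$ with $x_i=c_i(x_{i+1}+w_i)$ and $c_{i+n}=\sigma(c_i)$. Set
\[
a_i=c_it^{w_i},\qquad a=a_1\cdots a_n,\qquad K_i=K(x_i),\qquad D_i=K_ia_iK_{i+1}.
\]
The set $D_i$ does not depend on the choice of $c_i$. We have $a_i[x_{i+1}]=[x_i]$ and $a\sigma(x_1+\tau\nu)=x_1+(\tau+1)\nu$. So $a$ has Newton point $\nu$, and $\kappa(a)$ is the class of $|w|$.

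Call the column \emph{reduced} if each $w_i$ is the highest of its conjugates under the stabilizer of $x_{i+1}$ in $W_\nu$. Replacing each $w_i$ by that highest conjugate gives a word $w^+$ with $w_i^+\geq w_i$. For this word $x$ is a reduced column, with the same sets $D_i$.

\begin{Lem}\label{lem:cover}
Every point of $\Poly_b(\vec\lambda)$ has transitions $A_i\in D_i$, for some word and some reduced column of slope $\nu_b$.
\end{Lem}
\begin{proof}
Take $b,p,\nu$ as in \eqref{axis}. Some apartment contains both $g_i$ and the germ $[p]$. So there are $h_i\in G(L)$ and a $\nu$-dominant $x_i$ with $g_i=h_iK$ and $h_i[x_i]=[p]$. The vector $x_i$ is unique, because $x_i+\tau\nu=d(g_i,p+\tau\nu)$ for large $\tau$. The element $h_i$ is unique up to $K(x_i)$. Since $b\sigma(h_i)[\sigma x_i]=[p+\nu]$, we get $x_{i+n}=\sigma x_i-\nu$, and we may take $h_{i+n}=b\sigma(h_i)$.

Define a word $w$ by $h_{i+1}^{-1}g_i\in C_{w_i}$, and write this point as $ut^{-w_i}K$ with $u\in B^-(\cO)$. Choose $c_i\in W_\nu$ making $y=c_i(x_{i+1}+w_i)$ $\nu$-dominant. The element $h_{i+1}ua_i^{-1}$ represents $g_i$ and sends $[y]$ to $[p]$. By uniqueness $y=x_i$ and $h_i^{-1}h_{i+1}\in K_ia_iu^{-1}\subset D_i$. Now replace $w$ by $w^+$.
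\end{proof}

By \emph{variables} we mean Teichm\"uller lifts to $\cO$ of elements of $\Omega$ that are algebraically independent over $\Fb$. The Frobenius raises a variable to the $q$th power. The valuation of a polynomial over $\breve F$ in variables is the least valuation of its coefficients.

\begin{Prop}\label{prop:strata}
Let $x$ be a reduced column of slope $\nu$ for $w$. Every $(A_1,\ldots,A_n)\in D_1\times\cdots\times D_n$ occurs as the transitions of a point of $\Poly_a(\vec\lambda)$. There is an irreducible closed subvariety $Z(w,x)\subset\Poly_a(\vec\lambda)$ with the following properties.
\begin{enumerate}
\item Every point of $\Poly_a(\vec\lambda)$ with transitions in the $D_i$ lies in a $J_a$-translate of $Z(w,x)$.
\item $\dim Z(w,x)=\pair{\rho}{\lambda^1+\cdots+\lambda^n+|w|}-\pair{2\rho}{\nu}$.
\item The generic point of $Z(w,x)$ has transitions
\[
A_1=k(y)\,a_1u_{w_1}(z_1)^{-1},\qquad A_i=a_iu_{w_i}(z_i)^{-1}\quad(2\leq i\leq n).
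\]
Here $y,z_1,\ldots,z_n$ are disjoint finite sets of variables, and $k(y)\in K_1$ has entries in $\cO_{\breve F}[y]_{(t)}$.
\end{enumerate}
\end{Prop}

The proof is postponed to \S\ref{sec:lang}. When $a$ is $\sigma$-conjugate to $b$, we transport $Z(w,x)$ to $\Poly_b(\vec\lambda)$. The result is well defined up to $J_b$.

\begin{Prop}\label{prop:components}
Let $w$ be a word of weight $\lambda_b$. Every column $x$ for $w$ is reduced, and $Z(w,x)$ is a top component of $\Poly_b(\vec\lambda)$ whose $J_b$-orbit $Z(w)$ does not depend on $x$. Every orbit of top components arises in this way.
\end{Prop}
\begin{proof}
Consider any word $v$ that has a column of slope $\nu_b$ and whose weight lifts $\kappa(b)$. The corresponding element $a$ is $\sigma$-conjugate to $b$. By Lemma \ref{lem:columns}(1) and \eqref{floor}, the class $\lambda_b-|v|$ is a nonnegative integer combination of the classes of simple coroots. So for a reduced column, $\dim Z(v,x)\leq d_b$, with equality exactly when $v$ has weight $\lambda_b$. Apply Lemma \ref{lem:cover} and Proposition \ref{prop:strata}(1) to the generic point of a component. It follows that all components have dimension at most $d_b$, and that each top component is a translate of some $Z(v,x)$ with $v$ of weight $\lambda_b$.

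Now let $w$ have weight $\lambda_b$. By Lemma \ref{lem:columns} it has columns, all of slope $\nu_b$. The previous paragraph applied to $v=w^+$ forces $w^+=w$. So each column $x$ is reduced and $Z(w,x)$ is a top component.

Let $x'$ be a column for $w$ close to $x$. The list of generators gives $K(x_i')\subset K(x_i)$. Also, any $c_i$ that serves for $x'$ serves for $x$, since $\nu$-dominance is a closed condition and $W$ is finite. Hence $D_i'\subset D_i$, and the generic point of $Z(w,x')$ lies in a translate of $Z(w,x)$. The dimensions agree, so the two components lie in one orbit. The set of columns is connected, so this orbit is the same for all $x$.
\end{proof}

\subsection{From Distances to Words}\label{sec:main}
The next lemma says that a point is in general position with respect to every flag that depends on it only through Frobenius.

\begin{Lem}\label{lem:insep}
Let $\Fb\subset E\subset E'\subset\Omega$ be fields. Let $\xi\in C_w$ be a point whose coordinates lie in $E'$ and have linearly independent differentials relative to $E$. If $\xi\in gC_s$ for some $g\in G(E)$, then $s\geq w$.
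\end{Lem}
\begin{proof}
Write $g=\beta v\beta'$ with $\beta,\beta'\in B^-(E)$ and $v\in W$. The element $\beta$ acts on the affine space $C_w$ by an automorphism defined over $E$. So the coordinates of $\beta^{-1}\xi$ also have independent differentials relative to $E$, and therefore relative to $\Fb$. As $\Fb$ is perfect, they are algebraically independent over $\Fb$. Thus $\beta^{-1}\xi$ is a generic point of $C_w$. It lies in $vC_s$, which is defined over $\Fb$, so $C_w\subset v\overline{C_s}$.

The set $\{h\in G\mid C_w\subset h\overline{C_s}\}$ is therefore nonempty. It is closed and stable under $B^-$ on both sides, so it contains $1$. Hence $C_w\subset\overline{C_s}$.
\end{proof}

\begin{Prop}\label{prop:lower}
If $w$ has weight $\lambda_b$, then the generic diagram of $Z(w)$ satisfies $\gamma_{i,j}-\gamma_{i+1,j}\geq w_i$ for all $i<j$.
\end{Prop}
\begin{proof}
By periodicity we may assume $1\leq i\leq n$. Use the transitions of Proposition \ref{prop:strata}(3), and let $E'$ be the field generated over $\Fb$ by the residues of all the variables. Take the ring generated over $\cO_{\breve F}$ by $y$, the $z_l$ with $l\neq i$, and the $q$th powers of the variables $z_i$. Let $R\subset\cO$ be its completed localization at $(t)$, with residue field $E$. Then all of $A_{i+1},A_{i+2},\ldots$ lie in $G(R[1/t])$. The Cartan decomposition over $R$ gives
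\[
A_{i+1}\cdots A_{j-1}K=g\,t^{\gamma_{i+1,j}}K,\qquad g\in G(R).
\]
The point $\xi=A_i^{-1}K\in C_{w_i}$ has coordinates $z_i\bmod t$, whose differentials are independent relative to $E$. By Lemma \ref{lem:insep}, $\xi\in gC_s$ for some $s\geq w_i$. Lemma \ref{lem:neighbors} now gives $\gamma_{i,j}=\dom(\gamma_{i+1,j}+s)\geq\gamma_{i+1,j}+w_i$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:components}, $w\mapsto Z(w)$ maps the words of weight $\lambda_b$ onto the orbits of top components. It remains to show that the generic diagram $\gamma$ of $Z(w)$ satisfies $w(\gamma)=w$.

Put $\epsilon_{i,j}=\gamma_{i,j}-\gamma_{i+1,j}-w_i$. By Proposition \ref{prop:lower} this is a nonnegative integer combination of simple coroots. Fix a $\sigma$-orbit of simple coroots, and let $\omega$ be the sum of the corresponding fundamental weights. Telescoping down the column $j=1$ and using \eqref{slope} gives
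\[
\sum_{i=1-Nn}^{0}\pair{\omega}{\epsilon_{i,1}}=\pair{\omega}{\gamma_{1-Nn,1}}-N\pair{\omega}{|w|}=N\pair{\omega}{\nu_b-\lambda_b^\diamond}+O(1).
\]
By \eqref{floor} this is less than $N$ for large $N$. The sum consists of $N$ blocks of $n$ consecutive nonnegative integers, so one block vanishes entirely. Since $\epsilon_{i+n,j+n}=\sigma\epsilon_{i,j}$, for every $i$ there is a $j>i$ with $\pair{\omega}{\epsilon_{i,j}}=0$. No simple coroot of the chosen orbit occurs in this $\epsilon_{i,j}$. The orbit was arbitrary, so $\inf_j\epsilon_{i,j}=0$.
\end{proof}

\begin{Rem}
If $\mu=\lambda^1+\cdots+\lambda^n$, then $X_\mu(b)$ is the open subset of $\Poly_b(\vec\lambda)$ on which $d(g_1,g_{n+1})=\mu$. So generic diagrams also separate the orbits of top components of $X_\mu(b)$. For $GL_m$ and unramified unitary groups this covers every dominant $\mu$.
\end{Rem}

\section{Combinatorics of Generic Diagrams}
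We now compute generic diagrams. In \S\ref{sec:greene} we remove Frobenius from the problem and treat $GL_m$. In \S\ref{sec:local} we establish the local condition for untwisted chains, and in \S\ref{sec:B} we deduce Theorem B.

\subsection{A Formula of Greene Type}\label{sec:greene}

\begin{Prop}\label{prop:independent}
Suppose $q>e$. Let $w$ have weight $\lambda_b$, and let $a_l$ be defined by any column for $w$. Then the entry $\gamma_{i,j}$ of the generic diagram of $Z(w)$ is the type of
\begin{equation}\label{product}
a_iu_{w_i}(z_i)^{-1}\cdots a_{j-1}u_{w_{j-1}}(z_{j-1})^{-1},
\end{equation}
where now $z_i,\ldots,z_{j-1}$ are all disjoint sets of variables.
\end{Prop}
\begin{proof}
The variety $K_i\backslash D_i\times^{K_{i+1}}\cdots\times^{K_{j-1}}D_{j-1}$ is a tower of bundles with fibers $K_l\backslash D_l$. The map $A\mapsto A^{-1}K$ identifies such a fiber with the orbit $K_{l+1}t^{-w_l}K/K$. Since the column is reduced, $C_{w_l}$ is open and dense in this orbit. So the tower is irreducible and the factors in \eqref{product} give its generic point. Hence $\gamma_{i,j}$ is at most the type of \eqref{product}.

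For the reverse inequality assume $i\geq1$. By Proposition \ref{prop:strata}, some point of a component in $Z(w)$ has transitions $a_lu_{w_l}(z_l)^{-1}$ for $1\leq l\leq n$. Its product $A_i\cdots A_{j-1}$ comes from \eqref{product} by substituting a constant unit multiple of $z_{l,\alpha}^{q^r}$ for $z_{l+rn,\sigma^r\alpha}$. It suffices to show that this substitution preserves the type.

Lift the factors to a split central extension of $G_{\cO_{\breve F}}$ with simply connected derived group. The type of an element is determined by its class in $\pi_1$ and by the least valuation of its matrix entries in each fundamental Weyl module. In these modules $x_\alpha(z)$ has degree at most $e$ in $z$. So the matrix entries of \eqref{product} have degree less than $q$ in each variable. By uniqueness of base $q$ expansions, distinct monomials stay distinct under the substitution. The valuations are therefore unchanged.
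\end{proof}

Let $G=GL_m$. Then each $w_l$ is an integer vector $(w_l(1),\ldots,w_l(m))$ and each $c_l$ is a permutation. Form a directed graph on $\mathbb Z\times\{1,\ldots,m\}$ as follows. It has an edge of weight $w_l(p')$ from $(l+1,p)$ to $(l,c_l(p'))$ whenever $p'=p$, and whenever $p'>p$ and $w_l(p')<w_l(p)$.

\begin{Thm}\label{thm:greene}
Let $G=GL_m$, with $F$ and $b$ arbitrary, and let $\gamma$ be the generic diagram of $Z(w)$. The sum of the $r$ smallest entries of $\gamma_{i,j}$ is the least total weight of $r$ vertex-disjoint paths from level $j$ to level $i$.
\end{Thm}
\begin{proof}
Here $e=1$, so Proposition \ref{prop:independent} applies. The sum in question is the least valuation of an $r\times r$ minor of \eqref{product}. The edges from level $l+1$ to level $l$ are the nonzero entries of $a_lu_{w_l}(z_l)^{-1}$, and their weights are the valuations of these entries. By the Cauchy--Binet formula, a minor is a signed sum over families of disjoint paths with given sets of initial and final vertices. Each edge with $p'\neq p$ carries its own variable, and exactly one edge out of each vertex carries none. So different families give different monomials, and there is no cancellation.
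\end{proof}

For example, take $m=4$, $n=1$, $\lambda^1=(1,1,0,0)$ and $\nu_b=(\frac12,\frac12,\frac12,\frac12)$. Then $w_l=(0,1,0,1)$, and the column with $x_1=(3,\frac52,1,\frac12)$ has $c_l=(12)(34)$. The theorem gives $(1,1,0,0)$, $(2,1,1,0)$, $(2,2,1,1)$, $(3,2,2,1)$ for the generic Hodge polygons of the first four powers of Frobenius.

\subsection{The Local Condition}\label{sec:local}
The two lemmas in this subsection are known in other forms; see \cite{vL} for the first and \cite{FK,Akh} for the second. We include proofs that work over $\cO$.

\begin{Lem}\label{lem:reverse}
Suppose four dominant coweights label a unit square, with minuscule differences along its sides. Then \eqref{local} is equivalent to
\begin{equation}\label{reverse}
\gamma_{i,j}=\dom(\gamma_{i+1,j}+\gamma_{i,j+1}-\gamma_{i+1,j+1}).
\end{equation}
\end{Lem}
\begin{proof}
Put $\mu=\gamma_{i+1,j}$ and $\mu'=\gamma_{i,j+1}$, and let $\eta$ differ from each of them by a minuscule coweight. If a simple root $\alpha$ is negative on $\mu+\mu'-\eta$, then $\pair{\alpha}{\mu}=\pair{\alpha}{\mu'}=0$. So reflecting in $\alpha$ only replaces $\eta$ by $s_\alpha\eta$, which again differs from $\mu$ and $\mu'$ by minuscule coweights. Repeating, we get $\dom(\mu+\mu'-\eta)=\mu+\mu'-v\eta$ for some $v\in W$. Taking $\eta=\gamma_{i,j}$ gives one implication, and taking $\eta=\gamma_{i+1,j+1}$ gives the other.
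\end{proof}

For any sequence $s$ of minuscule coweights, put $B_l=t^{s_l}u_{s_l}(z_l)^{-1}$, where the $z_l$ are disjoint sets of variables. Let $\Gamma_{i,j}(s)$ be the type of $B_i\cdots B_{j-1}$. It depends only on $s_i,\ldots,s_{j-1}$.

\begin{Lem}\label{lem:chains}
The array $\Gamma(s)$ satisfies the local condition. If $\delta_l=s_l+\cdots+s_{J-1}$ is dominant for all $I\leq l\leq J$, then $\Gamma_{l,J}(s)=\delta_l$ for these $l$.
\end{Lem}
\begin{proof}
Write $\mu^l=\dom(s_l)$, and first assume that the $\delta_l$ are dominant. Since $B^-(\cO)$ fixes $t^{\delta_{l+1}}K$, induction gives $B_l\cdots B_{J-1}K=t^{\delta_l}K$. This is the second claim. Let $Q(\delta)$ be the variety of chains $(g_I,\ldots,g_J)$ with
\[
g_J=o,\qquad d(g_l,g_{l+1})=\mu^l,\qquad d(g_l,g_J)=\delta_l .
\]
By Lemma \ref{lem:neighbors} it is irreducible of dimension $\pair{\rho}{\mu^I+\cdots+\mu^{J-1}+\delta_I}$, with generic point $g_l=(B_l\cdots B_{J-1})^{-1}K$. So its generic distances are given by $\Gamma(s)$.

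Put $\delta'_l=\Gamma_{l,J-1}(s)$, and let $l\leq J-2$. The vertices $g_{J-1}$ and $g_J$ lie in a common closed alcove. That alcove lies in a Weyl chamber with tip $g_{l+1}$. So we may translate the generic chain to have $g_{l+1}=o$, $g_J=t^{\delta_{l+1}}K$ and $g_{J-1}=t^{\delta'_{l+1}}K$. Given $g_{l+1},\ldots,g_J$, a generic choice of $g_l$ lies in $C_{s_l}$. Hence $\delta'_l=\dom(\delta'_{l+1}+s_l)$, which is \eqref{reverse} for the columns $J-1$ and $J$.

Now fix $g_{J-1}=o$ in place of $g_J=o$. This changes neither irreducibility nor the dimension. Forgetting $g_J$ maps a dense open set of chains to $Q(\delta')$. By Lemma \ref{lem:neighbors} the fibers have dimension at most $\pair{\rho}{\mu^{J-1}+\delta_I-\delta_I'}$, which equals $\dim Q(\delta)-\dim Q(\delta')$. So the image is dense. Induction on $J-I$ and Lemma \ref{lem:reverse} give the local condition everywhere.

Finally, any finite sequence $s$ can be extended on the right so that all the $\delta_l$ are dominant. Indeed, the endpoints of dominant paths with steps in the orbits $W\mu^l$ are the highest weights in tensor products of the $V_{\mu^l}$. These can be taken arbitrarily far from the walls of every simple factor on which some $\mu^l$ is noncentral.
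\end{proof}

\subsection{Proof of Theorem B}\label{sec:B}
Call a word $w$ \emph{positive} if $|w|^\diamond$ is dominant. In that case $b=t^{|w|}$ is unramified, with $\nu_b=|w|^\diamond$, and $w$ has weight $\lambda_b$. Conversely, an unramified class contains some $t^\eta$ with $\eta^\diamond$ dominant, as one sees by conjugating with $W^\sigma$. So $\lambda_b^\diamond=\nu_b$, and all words of weight $\lambda_b$ are positive. By Theorem A, the left side of Theorem B is therefore indexed by the positive words.

For a positive word we may take all $c_i=1$, by Lemma \ref{lem:columns}(1). By Proposition \ref{prop:independent} the generic diagram of $Z(w)$ is then $\Gamma(w)$, which is a periodic growth diagram by Lemma \ref{lem:chains}. It determines $w$ by Theorem A. So the map in Theorem B is well defined and injective.

Let $\gamma$ be any periodic growth diagram, and put $s_{i,j}=\gamma_{i,j}-\gamma_{i+1,j}\in W\lambda^i$. By \eqref{reverse} we have $\gamma_{i,j}=\dom(\gamma_{i+1,j}+s_{i,j+1})$, so $s_{i,j}\geq s_{i,j+1}$. Together with periodicity, this gives a word $w$ and an integer $N$ such that $s_{i,j}=w_i$ whenever $j-i\geq N$. Then
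\begin{equation}\label{bounded}
\gamma_{i,j}=w_i+\cdots+w_{j-1}+O(1).
\end{equation}
The left side is dominant, so $w$ is positive. Given $i<j$, choose $J\geq j+N$. By \eqref{reverse}, the column $J$ determines all earlier columns. By Lemma \ref{lem:chains} these columns agree with $\Gamma(s)$ for the sequence $s_l=s_{l,J}$. Since $s_l=w_l$ for $l<j$, we get $\gamma_{i,j}=\Gamma_{i,j}(w)$. This proves surjectivity.

Suppose finally that $\gamma$ is the array of distances at some point of $\Poly_b(\vec\lambda)$. Comparing \eqref{bounded} with \eqref{slope} gives $\nu_b=|w|^\diamond$, and $\kappa(b)$ is the class of $|w|$. So $b$ is $\sigma$-conjugate to $t^{|w|}$. This step does not use the hypothesis on $q$. \qed

\section{Proof of Proposition \ref{prop:strata}}\label{sec:lang}
Adding a multiple of $\nu$ to the column changes neither $K_i$ nor $D_i$. So we assume that $x_1,\ldots,x_{n+1}$ are dominant.

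\subsection{A Lang Map}
For $y\in\Lambda_{\mathbb R}$ and real $r\geq0$, let $H_r(y)$ be generated by the elements of $T(\cO)$ congruent to $1$ modulo $t^{\lceil r\rceil}$, together with the groups
\[
x_\alpha(t^m\cO),\qquad \pair{\alpha}{\nu}\leq0,\quad m\geq\pair{\alpha}{y}+r .
\]
This is the intersection of a Moy--Prasad subgroup with a parabolic subgroup. It is a semidirect product $M_r(y)\ltimes N_r(y)$, where $N_r(y)$ collects the roots with $\pair{\alpha}{\nu}<0$. Both $H_r(y)$ and $N_r(y)$ are normal in $H_0(y)$, and the quotients $H_r(y)/H_{r'}(y)$ are connected groups of finite dimension. We have
\[
K_i=K\cap H_0(x_i),\qquad a_iH_r(y)a_i^{-1}=H_r(a_iy),\qquad D_i\subset H_0(x_i)a_i .
\]

Write $H_r=H_r(x_1)$ and $H_r'=H_r(x_1+\nu)$, and likewise for $M$ and $N$. Then $M_r=M_r'$, and $N_r\subset N'_{r+\varepsilon}$ for some $\varepsilon>0$ independent of $r$. The map $\varphi(h)=a\sigma(h)a^{-1}$ sends $H_r(x_1+j\nu)$ bijectively to $H_r(x_1+(j+1)\nu)$. So the successive quotients in this increasing chain all have the same dimension. Counting root subgroups when $j\nu$ is integral gives
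\begin{equation}\label{index}
\dim H_r'/H_r=\pair{2\rho}{\nu}.
\end{equation}

\begin{Lem}\label{lem:lang}
The map $\ell(h)=h^{-1}\varphi(h)$ sends $H_r$ onto $H_r'$. The induced map $H_0/H_r\to H_0'/H_r'$ is a torsor under a finite group, each element of which lifts to $J_a$.
\end{Lem}
\begin{proof}
For $r<r'$, let $H_r/H_{r'}$ act on $H_r'/H_{r'}'$ by $g\mapsto h^{-1}g\varphi(h)$. We claim that the stabilizers are finite. On $M_r/M_{r'}$ the map $\varphi$ is a Frobenius map, so the $M$-component of an element fixing $g$ takes finitely many values. Suppose this component is trivial and $h\in N_j$ with $j<r'$. Modulo $H'_{r'}$ we have $\varphi(h)=g^{-1}hg\in N'_{j+\varepsilon}$. So $h\in N_{j+\varepsilon}$ modulo $H_{r'}$. Repeating this shows that $h$ is trivial, which proves the claim.

The two groups are connected of the same dimension. So every orbit is dense, and there is only one. Thus $\ell$ induces a torsor under a finite group at each finite level. An inverse limit of finite nonempty sets is nonempty, so $\ell(H_r)=H_r'$. Finally, if $h\in H_0$ and $\ell(h)\in H_r'$, choose $u\in H_r$ with $\ell(u)=\ell(h)$. Then $hu^{-1}$ is fixed by $\varphi$, so it lies in $J_a$.
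\end{proof}

\subsection{Completing the Proof}
Let $A_i\in D_i$ for $1\leq i\leq n$. Then $A_1\cdots A_n\in H_0a$. By Lemma \ref{lem:lang} there is an $h\in H_0$ with
\begin{equation}\label{langeq}
h^{-1}a\sigma(h)=A_1\cdots A_n .
\end{equation}
The elements $h_i=hA_1\cdots A_{i-1}$ define a point of $\Poly_a(\vec\lambda)$ with transitions $A_i$. Any other point with the same transitions is a $J_a$-translate of this one. Let $Y$ be the set of all points obtained in this way.

Choose $r$ so large that $H_r(x_i+\nu)\subset K_i$ for $1\leq i\leq n+1$, and put
\[
\mathcal E=H_r'\backslash D_1\times^{K_2}D_2\times^{K_3}\cdots\times^{K_n}D_n .
\]
The map $A\mapsto A^{-1}K$ identifies $K_i\backslash D_i$ with the $K_{i+1}$-orbit of $t^{-w_i}K$. This orbit is the union of the cells $C_v$, for $v$ conjugate to $w_i$ under the stabilizer of $x_{i+1}$ in $W_\nu$. Because the column is reduced, its open cell is $C_{w_i}$. Therefore $\mathcal E$ is irreducible and
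\[
\dim\mathcal E=\dim K_1/H_r'+\sum_{i=1}^n\pair{\rho}{\lambda^i+w_i}.
\]
Its generic point has the form given in part (3) of the proposition. For $k(y)$ we take a product of torus elements and root elements, one variable each, that parametrizes a dense open subset of $K_1/H_r'$.

Map $\mathcal E$ to $H_0'/H_r'$ by $A_1\cdots A_na^{-1}$, and let $\widetilde{\mathcal E}\to\mathcal E$ be the pullback of the torsor in Lemma \ref{lem:lang}. The finite group permutes the components of $\widetilde{\mathcal E}$ transitively. Conjugation by $A_i$ carries $H_r(x_{i+1}+\nu)$ to $H_r(x_i+\nu)$. By the choice of $r$, the formula $g_i=hA_1\cdots A_{i-1}K$ therefore gives a well-defined map $\widetilde{\mathcal E}\to\Poly_a(\vec\lambda)$. Its image is $Y$, since multiplying $A_1$ on the left by an element of $H_r'$ makes \eqref{langeq} hold exactly.

If two solutions of \eqref{langeq} give the same polygon, then their elements $h_i$ differ by elements of $K\cap H_0(x_i)=K_i$. So the fibers of $\widetilde{\mathcal E}\to Y$ are the orbits of the free action of $K_1/H_r$ that replaces $h_1$ by $h_1k$. By \eqref{index}, each component of $\widetilde{\mathcal E}$ has image of dimension
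\[
\dim\mathcal E-\dim K_1/H_r=\sum_{i=1}^n\pair{\rho}{\lambda^i+w_i}-\pair{2\rho}{\nu}.
\]
Let $Z(w,x)$ be the closure of one of these images. The others are $J_a$-translates of it by Lemma \ref{lem:lang}. This gives (1) and (2). The generic point of $Z(w,x)$ comes from the generic point of $\mathcal E$, which gives (3). \qed

\begin{thebibliography}{GHKR2}

\bibitem[Akh]{Akh} T. Akhmejanov, \emph{Growth diagrams and minuscule polygon configurations in the affine Grassmannian}, arXiv preprint, 2017.

\bibitem[CV]{CV} M. Chen and E. Viehmann, \emph{Affine Deligne--Lusztig varieties and the action of $J$}, J. Algebraic Geom. 27 (2018).

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem[FK]{FK} B. Fontaine and J. Kamnitzer, \emph{Cyclic sieving, rotation, and geometric representation theory}, Selecta Math. 20 (2014).

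\bibitem[GHKR1]{GHKR1} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, \emph{Dimensions of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem[GHKR2]{GHKR2} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, \emph{Affine Deligne--Lusztig varieties in affine flag varieties}, Compos. Math. 146 (2010).

\bibitem[HV]{HV} P. Hamacher and E. Viehmann, \emph{Irreducible components of minuscule affine Deligne--Lusztig varieties}, Algebra Number Theory 12 (2018).

\bibitem[He]{He} X. He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. 179 (2014).

\bibitem[KLM]{KLM} M. Kapovich, B. Leeb and J. Millson, \emph{Polygons in buildings and their refined side lengths}, Geom. Funct. Anal. 19 (2009).

\bibitem[Kat]{Kat} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979).

\bibitem[Koh]{Koh} E. Kohlberg, \emph{Invariant half-lines of nonexpansive piecewise-linear transformations}, Math. Oper. Res. 5 (1980).

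\bibitem[Kot]{Kot} R. Kottwitz, \emph{Isocrystals with additional structure. II}, Compositio Math. 109 (1997).

\bibitem[vL]{vL} M. van Leeuwen, \emph{An analogue of jeu de taquin for Littelmann's crystal paths}, S\'em. Lothar. Combin. 41 (1998).

\bibitem[MST]{MST} E. Mili\'cevi\'c, P. Schwer and A. Thomas, \emph{Affine Deligne--Lusztig varieties and folded galleries governed by chimneys}, arXiv:2006.16288.

\bibitem[Nie]{Nie} S. Nie, \emph{Irreducible components of affine Deligne--Lusztig varieties}, arXiv:1809.03683.

\bibitem[RR]{RR} M. Rapoport and M. Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compositio Math. 103 (1996).

\bibitem[Sad]{Sad} A. Sadhukhan, \emph{Irreducible components of affine Deligne--Lusztig variety in the affine flag variety}, arXiv:2611.23634.

\bibitem[TX]{TX} Y. Tian and L. Xiao, \emph{Tate cycles on some quaternionic Shimura varieties mod $p$}, arXiv:1410.2321.

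\bibitem[XZ]{XZ} L. Xiao and X. Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.

\bibitem[ZZ]{ZZ} R. Zhou and Y. Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne--Lusztig varieties}, arXiv:1811.11159.

\bibitem[Zhu]{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}

\end{document}
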